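\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bP}{{\bf P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Av}{{\rm Av}\,}
\newcommand{\cF}{{\cal F}}

\begin{document}

\title{Single-replica equivalence in spin glasses with pair interactions and discrete disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For short-range Ising spin glasses, in any dimension and at any positive temperature, we prove that the pure states of a Gibbs state drawn from a metastate agree on every translation-invariant observable (every flip-invariant one, if there is spin-flip symmetry). Only the pair bonds between distant sites need be random, and they may take just two values. Earlier proofs required random interactions of every even order, with no isolated points in their distributions. In two dimensions, under a moment condition, the common value is also the same for all Gibbs states of all metastates.
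\end{abstract}

\maketitle

It is not known whether a finite-dimensional spin glass \cite{EA75} at low temperature has many pure states, as in the theory of replica symmetry breaking \cite{MPV87}, or only a flip-related pair, as in the droplet picture \cite{FH88}. Much of the rigorous work on this question looks for constraints that any scenario must obey. Its main tool is the metastate \cite{AW90,NS96}, a probability distribution on the Gibbs states for given bonds (Ref.~\cite{NRS22} is a review).

One such constraint is single-replica equivalence, proved by Newman, Read, and Stein (NRS) \cite{NRS23}: macroscopic observables cannot tell apart the pure states that make up one Gibbs state of a metastate. In particular these states have equal self-overlaps, a property used in Refs.~\cite{NS09,ANS15,NS24} that has a mean-field counterpart \cite{Pan10}. NRS make two assumptions. Every finite set of spins (every even set, with spin-flip symmetry) must carry a random bond, and the bond distributions must have no isolated points. Read \cite{Read24} extended their zero-one law and built a structure theory on it, again for mixed $p$-spin models. These results do not apply to two-body Hamiltonians or to $\pm J$ disorder.

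In this paper we remove both restrictions. Our hypotheses concern only the pair bonds between distant sites. They hold for power-law models with any nonconstant integrable disorder and summable decay, and for diluted $\pm J$ models with a summable density of long bonds. They also hold for the Edwards-Anderson (EA) model with an arbitrarily weak, arbitrarily fast-decaying tail of $\pm$ pair bonds. The strictly nearest-neighbor model is not covered.

NRS read off each correlation function by differentiating with respect to its own bond. With pair bonds alone, higher derivatives mix several replicas, and with discrete bonds no derivative is available. We instead couple the spins to be measured to a distant pair of spins that rarely disagree. To first order in the probability of disagreement, only one replica contributes. The main difficulty is to make disagreement rare using only two-valued weak bonds.

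The step from ergodicity and local covariance to an identity for the weights follows Refs.~\cite{NS09,NRS23}, and the two-dimensional argument adapts that of Aizenman and Wehr \cite{AW90}. Generating multispin terms with auxiliary spins is a familiar device (see, e.g., Ref.~\cite{DC16}). We also plant Mattis-type bonds \cite{Mattis76}, and use a thermodynamic order parameter in the spirit of Ref.~\cite{vEG83}.

We begin with the models. The spins are $s_x=\pm1$, $x\in\mathbb Z^d$, and $s_X=\prod_{x\in X}s_x$. The temperature, which is positive and finite, is absorbed into the bonds of the Hamiltonian
\be
H_J(s)=-\sum_X J_Xs_X ,
\ee
where $X$ runs over nonempty finite sets. The $J_X$ are independent, their joint law $\nu$ is translation invariant, and the model is short range: $\sum_{X\ni0}\bE|J_X|<\infty$. Let $S_X$ be the support of the law of $J_X$, which may be a single point. The model is {\em flip symmetric} if $S_X=\{0\}$ whenever $|X|$ is odd.

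Call a pair $e=\{x,y\}$ {\em long} if $|x-y|\ge R$. We assume that, for some $R\ge1$, one of the following holds.

(A) Each long pair $e$ has two distinct points $a_e,b_e\in S_e$, chosen translation invariantly, such that $\sum_{e\ni0}(|a_e|+|b_e|)<\infty$.

(B) There is an $\alpha>0$ such that $\pm\alpha\in S_e$ for every long pair $e$.

Nothing more is assumed about the other bonds, or about the means.

We write $\Gamma(f)$ for expectation in a state $\Gamma$. For bounded $V$, let $\Gamma^V(f)=\Gamma(fe^V)/\Gamma(e^V)$. Suppose $J'$ differs from $J$ in finitely many bonds, with $J'_X\in S_X$. We then call
\be
V=\sum_X(J'_X-J_X)s_X \label{allowed}
\ee
{\em allowed}. If $\Gamma$ is a Gibbs state for $J$, then $\Gamma^V$ is one for $J'$.

A {\em metastate} $\kappa_J$ is a probability distribution on Gibbs states for $J$, measurable in $J$, that is covariant under translations and under local changes. The latter means that, if $J'$ is obtained by resampling finitely many bonds, then almost surely (a.s.) $\kappa_{J'}$ is the image of $\kappa_J$ under $\Gamma\mapsto\Gamma^V$. Periodic boundary conditions give such metastates \cite{AW90,Read24}.

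Let $\Lambda_W$ be the cube of $W^d$ sites centered at the origin. We use the following facts about Gibbs states \cite{Georgii}. They have full support, and they remain Gibbs when conditioned on a tail event. Each $\Gamma$ is a unique mixture of pure states $\Psi$, with weights $w_\Gamma$. For $\Gamma$-almost every $s$, the Gibbs distributions in $\Lambda_W$ with boundary condition $s$ converge to a pure state $\Psi(J,s)$. This limit is the conditional distribution given the tail $\sigma$-algebra, and its law is $w_\Gamma$.

For finite $\Lambda$ and a function $U$ of the spins in $\Lambda$, put
\be
F_\Lambda(U)=\ln\sum_{(s_x)_{x\in\Lambda}}\exp\Big(\sum_{X\subset\Lambda}J_Xs_X+U\Big).
\ee
Say that $X$ {\em crosses} $\Lambda$ if it meets both $\Lambda$ and its complement, and let $\sigma_\Lambda$ be the sum of $|J_X|$ over these $X$. Every Gibbs state obeys
\be
\big|\ln\Gamma(e^U)-F_\Lambda(U)+F_\Lambda(0)\big|\le2\sigma_\Lambda , \label{dlr}
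\ee
and so does its conditional distribution given the spins outside $\Lambda$.

An {\em invariant observable} is a real Borel function $O(J,\Psi)$ that is unchanged by translations. If the model is flip symmetric, we also require it to be unchanged by flipping $\Psi$. Invariance under local changes is not required. With $\Av$ denoting the limit of averages over translations in $\Lambda_W$, examples are the self-overlaps $\Av\Psi(s_X)^2$, the energy density, and, without flip symmetry, the magnetization.

Our results are as follows.

{\bf Theorem 1}: Consider a short-range model obeying (A) or (B), a metastate $\kappa_J$, and an invariant observable $O$. For $\nu\kappa_J$-almost every $(J,\Gamma)$, the function $O(J,\Psi)$ is $w_\Gamma$-a.s.\ constant.

{\bf Theorem 2}: Suppose also that $d=2$ and $\sum_{X\ni0}{\rm diam}(X)\,\bE|J_X|<\infty$. Then that constant is a.s.\ independent of $J$ and $\Gamma$, and is the same for all metastates.

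{\bf Remarks}: a) Theorem 1 contains the theorem of NRS. Under their hypotheses, take $a_e$ of least modulus in $S_e$, so that $|a_e|\le\bE|J_e|$. Since $a_e$ is not isolated, $b_e$ can be taken as close to it as we wish, and (A) holds. Their zero-one law is the case in which $O$ is an indicator.

b) Condition (A) holds if $J_{\{x,y\}}=A_{x-y}\xi_{xy}$, where the amplitudes $A_{x-y}$ are nonzero and summable and the $\xi_{xy}$ are identically distributed, integrable, and nonconstant. These are power-law models \cite{KAS83} when $A_v$ is a power of $|v|$. More generally, if $\sum_{e\ni0}\|J_e\|_\infty<\infty$, then (A) says only that the long bonds have nonzero variance. Condition (B) covers the diluted $\pm1$ models of Ref.~\cite{LPRR08} in their short-range regime.

c) Any odd term, even a uniform nonrandom field, removes the restriction to flip-invariant observables. NRS needed all odd bonds to be random for this.

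d) It is not enough that a positive fraction of the long bonds be random. For $d\ge2$, put random ferromagnetic bonds between all sites of equal parity, and none between sites of opposite parity. At low temperature the equal mixture of the four magnetized states defines a metastate. The average nearest-neighbor correlation takes both signs on these four states.

e) NRS ask when self-overlaps agree across different Gibbs states, and Theorem 2 answers this in two dimensions. The rounding theorem of Ref.~\cite{AW90} concerns quantities conjugate to the disorder, whereas Theorem 2 concerns all invariant observables.

Both theorems will follow from a statement about one fixed set of bonds, which we prove first.

{\bf Proposition 1} (rigidity): Assume (A) or (B). Fix $J$ with $J_X\in S_X$ for all $X$ and $\sum_{X\ni x}|J_X|<\infty$ for all $x$. Let $\Gamma_1,\Gamma_2$ be random Gibbs states for $J$, and write $\EE$ for expectation over them. Suppose that
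\be
\Phi(V)=\EE\ln\Gamma_1(e^V)-\EE\ln\Gamma_2(e^V) \label{Phi}
\ee
vanishes for every allowed $V$. Let $X=\{x_1,\dots,x_k\}$ with $k\ge2$ even, let $|g_x|\le1$, and put
\be
O_W=W^{-d}\sum_{x\in\Lambda_W}g_xs_{X+x}.
\ee
If, with probability one, $\liminf O_W\ge r_1$ $\Gamma_1$-a.s.\ and $\limsup O_W\le r_2$ $\Gamma_2$-a.s., then $r_1\le r_2$.

{\bf Proof}: Suppose $r_1>r_2$, and put $r=(r_1+r_2)/2\in[-1,1]$. Unless indicated, constants depend only on the model and on $k$.

For bounded $V,f_1,\dots,f_n$, let $D_V(f_1,\dots,f_n)$ be the mixed derivative of $\Phi(V+\sum_jt_jf_j)$ at $t=0$. It is the mean joint cumulant of the $f_j$ in $\Gamma_1^V$ minus that in $\Gamma_2^V$. The joint cumulant in a state $\Gamma$ is
\be
\sum_\rho\mu_\rho\prod_{P\in\rho}\Gamma\Big(\prod_{j\in P}f_j\Big), \label{cum}
\ee
where $\rho$ runs over partitions of $\{1,\dots,n\}$ and $\mu_\rho=(-1)^{|\rho|-1}(|\rho|-1)!$. Hence $|D_V|\le C_n\prod_j\|f_j\|_\infty$.

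Since $\Gamma_i^V$ is absolutely continuous with respect to $\Gamma_i$, the quantity
\[
{\rm err}_W(V)=\EE\Gamma_1^V\big((r_1-O_W)_+\big)+\EE\Gamma_2^V\big((O_W-r_2)_+\big)
\]
tends to zero as $W\to\infty$. For any function $0\le v\le1$,
\begin{multline}
D_V\big(v(O_W-r)\big)\ge\tfrac12(r_1-r_2)\,\EE\big[\Gamma_1^V(v)+\Gamma_2^V(v)\big]\\
-{\rm err}_W(V). \label{gap}
\end{multline}
In each case below we contradict this inequality.

Where (A) does not specify it, let $a_X$ be a point of least modulus in $S_X$, chosen translation invariantly. Put $\bar J_X=|a_X|$, except that $\bar J_e=\max(|a_e|,|b_e|)$ for long pairs under (A). Then $\bar K=\sum_{X\ni0}\bar J_X$ is finite. To {\em clear} a finite set $\Lambda$ means to reset finitely many of the bonds crossing it to $a_X$, so that the remaining crossing bonds have total modulus at most $1$. After clearing, $\sigma_\Lambda\le\bar\sigma_\Lambda+1$, where $\bar\sigma_\Lambda$ is computed from $\bar J$. For large cubes, $\bar\sigma_\Lambda=o(|\Lambda|)$.

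{\em Case (B).} Take a set $Z$ of $n$ sites whose pairs are all long. Set these pair bonds to $\alpha$, set the other bonds inside $Z$ to $a_X$, and clear $Z$. Let $V$ be the resulting allowed change. Starting from an aligned configuration of $Z$, flipping $j$ spins with $1\le j\le n/2$ costs energy at least $j(\alpha n-2\bar K-2)$. So in every Gibbs state for the new bonds, $Z$ fails to be aligned with probability at most
\[
\epsilon(n)=(1+e^{2\bar K+2-\alpha n})^n-1 ,
\]
which tends to zero. Take distinct $y,y'\in Z$ and put
\be
\phi=(s_y-s_{y'})/2\in\{0,\pm1\}. \label{phi}
\ee
Then $\epsilon_i=\Gamma_i^V(\phi^2)$ obeys $0<\epsilon_i\le\epsilon(n)$.

For signs $\omega_1,\dots,\omega_k$ and distant $x$, set the bond from $x_j+x$ to $y$ equal to $\alpha\omega_j$, and that to $y'$ equal to $-\alpha\omega_j$. The previous values of these bonds vanish as $x\to\infty$, and $\Phi$ is Lipschitz in the supremum norm. Therefore $\Phi(V+U)-\Phi(V)\to0$, where $U=2\alpha\phi\sum_j\omega_js_{x_j+x}$.

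The function $U$ is bounded and vanishes when $\phi=0$, so
\[
\ln\Gamma_i^V(e^U)=\Gamma_i^V(e^U-1)+O(\epsilon_i^2).
\]
The average of $e^U-1$ over $\omega$ is $(\cosh^k2\alpha-1)\phi^2$. Its average with weight $\omega_1\cdots\omega_k$ is $(\sinh2\alpha)^k\phi^2s_{X+x}$. Thus $|D_V(\phi^2)|$ and $|D_V(\phi^2s_{X+x})|$ are both at most $C\,\EE(\epsilon_1^2+\epsilon_2^2)+o(1)$ as $x\to\infty$. Average over $x$, apply (\ref{gap}) with $v=\phi^2$, and let $W\to\infty$. This gives
\[
(r_1-r_2)\,\EE(\epsilon_1+\epsilon_2)\le C\epsilon(n)\,\EE(\epsilon_1+\epsilon_2),
\]
which is false for large $n$.

{\em Case (A): preliminaries.} Every allowed change used from now on has $J'_X\in\{J_X,a_X,b_X\}$, with $b_X$ used only for long pairs. Thus $|J'_X|\le\tilde J_X=|J_X|+\bar J_X$, and $\tilde J$ is summable at each site. For such a $V$ and {\em distinct} long pairs $e_1,\dots,e_n$, we claim that
\be
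|D_V(s_{e_1},\dots,s_{e_n})|\le C_n\sum_j\tilde J_{e_j}. \label{weak}
\ee
Indeed, regard $\Phi$ as a function of these $n$ bonds. It vanishes at all corners of the box with sides from $a_{e_j}$ to $b_{e_j}$, so its mixed derivative has zero average over the box. Every point of the box is within $2\sum_j\tilde J_{e_j}$ of $V$ in supremum norm. The bound on derivatives of order $n+1$ now gives (\ref{weak}). The argument gives no control of a repeated pair.

Next we introduce an auxiliary model in a cube $\Lambda$. Its long pair bonds are $(a_e+b_e)/2+\delta_e\omega_e$, where $\delta_e=|b_e-a_e|/2>0$ and the $\omega_e$ are independent fair signs. Its other bonds are $a_X$. With $F_\Lambda$ computed from these bonds, define
\be
p_\Lambda(h)=\frac1{|\Lambda|}\Big[\max_{c\in\{\pm1\}^\Lambda}F_\Lambda(h\,c\cdot s)-F_\Lambda(0)\Big].
\ee
This is convex and even in $h$, and $0\le p_\Lambda(h)\le|h|$.

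Tile $\Lambda$ by translates of a smaller cube $Q$, and delete all bonds not inside a tile. The maximum over $c$ then splits into a sum over tiles, so
\[
\limsup_{|\Lambda|\to\infty}|\bE_\omega p_\Lambda(h)-\bE_\omega p_Q(h)|\le2\bar\sigma_Q/|Q|.
\]
Hence $\bE_\omega p_\Lambda(h)$ has a convex limit $p(h)$. Changing $\omega_e$ changes $|\Lambda|p_\Lambda$ by at most $4\delta_e$. By the Efron-Stein inequality, $p_\Lambda(h)\to p(h)$ in probability. Put
\be
m=\inf_{h>0}p(h)/h\in[0,1].
\ee
If $m=0$, the auxiliary model will supply nearly unbiased spins. If $m>0$, it will supply an ordered block.

{\em Case (A) with $m=0$.} Let $\eta>0$. Choose $h>0$, then a large cube $Q$, then a realization of $\omega$, such that
\[
|Q|p_Q(h)+2(\bar\sigma_Q+1)\le\eta h|Q|.
\]
Install these bonds in $k$ disjoint translates $Q_1,\dots,Q_k$ and clear each one. Let $V$ be this change.

For $z\in Q_j$, let $u_z$ be the conditional mean of $s_z$ given the spins outside $Q_j$. Jensen's inequality and (\ref{dlr}), with $c_z={\rm sgn}\,u_z$, give $\sum_{z\in Q_j}|u_z|\le\eta|Q|$. So there is a site $z_j\in Q_j$ with $\sum_i\EE\Gamma_i^V(|u_{z_j}|)\le2\eta$. For any function $|f|\le1$ of the spins outside $Q_j$, it follows that
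\be
\EE|\Gamma_i^V(s_{z_j}f)|\le2\eta . \label{unbiased}
\ee

Given a partition $\pi$ of $\{1,\dots,k\}$, let $z(j)=z_l$, where $l$ is the least element of the block containing $j$. By (\ref{weak}),
\[
T_\pi(x)=D_V(s_{x_1+x}s_{z(1)},\dots,s_{x_k+x}s_{z(k)})
\]
tends to zero as $x\to\infty$. Expand $T_\pi$ using (\ref{cum}). If some block of $\pi$ meets some block of $\rho$ in an odd number of points, the term for $\rho$ is $O(\eta)$ by (\ref{unbiased}). Otherwise the spins $s_{z_l}$ cancel from that term.

Let $I(\pi,\rho)$ be the indicator of the second alternative. Assign independent fair signs to the blocks of $\rho$, and let $\xi_j$ be the sign of the block containing $j$. Then $I(\pi,\rho)=\prod_{P\in\pi}\bE\prod_{j\in P}\xi_j$. Hence $\sum_\pi\mu_\pi I(\pi,\rho)$ is the joint cumulant of $\xi_1,\dots,\xi_k$. By independence it vanishes unless $\rho$ has one block, in which case it equals $\beta_k=(\ln\cosh)^{(k)}(0)$. This is nonzero for even $k$. We obtain
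\[
\sum_\pi\mu_\pi T_\pi(x)=\beta_kD_V(s_{X+x})+O(\eta),
\]
so $\limsup_W|D_V(O_W)|\le C\eta$. For small $\eta$ this contradicts (\ref{gap}) with $v=1$.

{\em Case (A) with $m>0$: an ordered block.} Fix two distinct sites $y,y'$. For each $M=\ell^d$ we construct an allowed $V$, a cube $Q$ of $M$ sites at distance at least $R$ from $y$ and $y'$, and signs $c_z$. They will be such that $\tau=M^{-1}\sum_{z\in Q}c_zs_z$ obeys
\be
\EE\Gamma_i^V(|\tau|<m/2)\to0\quad(M\to\infty),\quad i=1,2. \label{block}
\ee

Take a much larger cube $\Lambda$, at distance at least $R$ from $y$ and $y'$, that is tiled exactly by cubes $Q$ of side $\ell$. Install the auxiliary bonds in $\Lambda$ and clear it, and call this change $V_\omega$. Let $\cal E$ be the set of long pairs that lie within a tile. Choose $\theta>0$, independent of $\Lambda$, with $\theta\le M^{-2}$ and $\theta\le\delta_e$ for all $e\in\cal E$. Let $c=c(\omega)$ attain the maximum in $p_\Lambda(\theta)$. Write $\tau_Q$ for the corresponding average on the tile $Q$, and $\overline{\tau^2}$ for the average of $\tau_Q^2$ over tiles.

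Now plant the pattern $c$. Independently for each $e=\{z,z'\}\in\cal E$, overwrite $\omega_e$ by $c_zc_{z'}$ with probability $\theta/\delta_e$. This adds a term $Y=\sum_et_es_e$, and $V=V_\omega+Y$ is allowed. Write $\bE_t$ for the average over planting at fixed $\omega$. Then
\be
\bar Y=\bE_tY=\theta\sum_{e=\{z,z'\}\in\cal E}(c_zc_{z'}-\omega_e)s_e ,
\ee
and $\sum_e\bE_tt_e^2\le4\theta\bar K|\Lambda|$.

Each tile has $O(M)$ pairs that are not long. Also, by Hoeffding's inequality and a union bound over its $2^M$ configurations, the maximum of $|\sum_e\omega_es_e|$ on a tile has mean $O(M^{3/2})$. Thus
\be
\bE_\omega\Big\|\frac{2\bar Y}{\theta M|\Lambda|}-\overline{\tau^2}\Big\|_\infty\le CM^{-1/2}. \label{kac}
\ee

Let $\Gamma=\Gamma_i^{V_\omega}$, which does not depend on $t$. Let $\langle\cdot\rangle$ be the Gibbs average for the auxiliary model in $\Lambda$ with field $\theta c$ and free boundary conditions. Convexity, (\ref{dlr}), and Jensen's inequality give, in turn,
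\begin{align*}
\Gamma^Y(Y)&\ge\ln\Gamma(e^Y)\ge F_\Lambda(Y)-F_\Lambda(0)-2\sigma_\Lambda\\
&\ge\langle Y\rangle-\theta|\Lambda|-2\sigma_\Lambda ,
\end{align*}
where the last step also uses $F_\Lambda(\theta c\cdot s)\ge F_\Lambda(0)$.

The number $\Gamma^Y(s_e)$ differs by at most $|t_e|$ from $\Gamma^{Y-t_es_e}(s_e)$, which is independent of $t_e$. Therefore
\[
|\bE_t\Gamma^Y(Y-\bar Y)|\le\sum_e\bE_tt_e^2\le4\theta\bar K|\Lambda| .
\]
By convexity again, the average of $\langle\tau_Q\rangle$ over tiles is at least $p_\Lambda(\theta)/\theta$. Hence $\langle\overline{\tau^2}\rangle\ge(p_\Lambda(\theta)/\theta)^2$. Recall that $p(\theta)/\theta\ge m$ and $\sigma_\Lambda=o(|\Lambda|)$. Combining these estimates with (\ref{kac}), and taking $\Lambda$ large enough for the given $M$ and $\theta$, we obtain
\be
\bE_\omega\bE_t\,\EE\,\Gamma_i^V(\overline{\tau^2})\ge m^2-CM^{-1/2}. \label{lower}
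\ee

For a matching upper bound, let $\eta>0$ and choose $h>0$ with $p(h)<h(m+\eta/2)$. For a tile $Q$ put $N_Q=\sum_{e\subset Q}|t_e|$, so that $\bE_tN_Q\le\theta M^2\le1$. Markov's inequality and (\ref{dlr}) in $Q$ give
\begin{multline*}
\Gamma_i^V(|\tau_Q|>m+\eta)\le2\exp\big\{M[p_Q(h)-h(m+\eta)]\\
+2\bar\sigma_Q+2+2N_Q\big\}.
\end{multline*}
The right side tends to zero in probability as $M\to\infty$, uniformly in $\Lambda$ and in the tile.

Now regard $\omega$, $t$, a uniformly chosen tile $Q$, the state $\Gamma_i$, and the spins as jointly random. The upper bound shows that $(\tau_Q^2-m^2)_+$ has mean tending to zero. By (\ref{lower}), so does $(m^2-\tau_Q^2)_+$. Summing over $i$ and selecting a realization of $(\omega,t,Q)$ proves (\ref{block}).

{\em Case (A) with $m>0$: conclusion.} Take $V$ and $\tau$ from (\ref{block}), define $\phi$ by (\ref{phi}), and put $f=(s_y+s_{y'})\tau$. Adding $\lambda f$ with large $\lambda$ will align $s_y$ and $s_{y'}$. This is not an allowed change, so we reach it by analytic continuation. Define
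\begin{multline*}
\Theta(\lambda)=-rD_{V+\lambda f}(\phi\tau,\phi\tau)\\
+W^{-d}\!\sum_{x\in\Lambda_W}\!g_xD_{V+\lambda f}(\phi\tau,\phi\tau,\phi s_{x_1+x},\dots,\phi s_{x_k+x}).
\end{multline*}
Fix $\lambda_0>0$. For each $M$ choose $W\ge M^2$ so large that ${\rm err}_W(V+\lambda_0f)\le1/M$.

The derivative $\Theta^{(n)}(0)$ is obtained by inserting $n$ more arguments $f$. Expand all arguments in the pair products $s_us_z$, with $u\in\{y,y'\}$ and $z$ in $Q$ or in $X+x$. The $n+2$ sites in $Q$ are averaged independently and uniformly. Terms in which two pairs coincide, or some pair is not long, have total weight $O(1/M)$. The other terms obey (\ref{weak}). Since $\tilde J$ is summable at $y$ and $y'$, its averages over $z\in Q$ and over $x\in\Lambda_W$ are $O(1/M)$. Here the constants may depend on $n$ and $J$, but not on $M$. Thus $\Theta^{(n)}(0)\to0$ for every $n\ge0$.

Since $|f|\le2$, every state obeys
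\[
|\Gamma(e^{\lambda f})|\ge\tfrac12\Gamma(e^{f\,{\rm Re}\,\lambda})\quad\text{for }|{\rm Im}\,\lambda|<\tfrac12 .
\]
By (\ref{cum}), the functions $\Theta$ are holomorphic and uniformly bounded in this strip. Every subsequential limit has zero Taylor series at the origin. By Montel's theorem, $\Theta(\lambda_0)\to0$ as $M\to\infty$.

Put $V'=V+\lambda_0f$, $\epsilon_i=\Gamma_i^{V'}(\phi^2)$, and $\hat\epsilon_i=\Gamma_i^{V'}(\phi^2\tau^2)$. Every argument in $\Theta$ contains a factor $\phi$. So each product in (\ref{cum}) with more than one block has modulus at most $\epsilon_i^2$. The one-block terms sum to $D_{V'}(\phi^2\tau^2(O_W-r))$. Applying (\ref{gap}) with $v=\phi^2\tau^2$ gives
\be
(r_1-r_2)\,\EE(\hat\epsilon_1+\hat\epsilon_2)\le C\,\EE(\epsilon_1^2+\epsilon_2^2)+o(1), \label{final}
\ee
where $C$ does not depend on $\lambda_0$.

Let $K$ be the sum of $\tilde J$ over all bonds meeting $\{y,y'\}$. In $\Gamma_i^V$, given the other spins, each value of $(s_y,s_{y'})$ has probability at least $\gamma=e^{-2K}/4$. By (\ref{block}), with probability tending to one, $\Gamma_i^V(|\tau|\ge m/2)\ge1/2$. On this event, $Z_i=\Gamma_i^V(e^{\lambda_0f})$ obeys
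\[
\tfrac12\gamma e^{\lambda_0m}\le Z_i\le e^{2\lambda_0}.
\]
Because $f=0$ when $\phi\ne0$, we also have $\epsilon_i\le1/Z_i$ and $\hat\epsilon_i\ge\gamma m^2/(8Z_i)$. Consequently, as $M\to\infty$,
\begin{align*}
\EE\epsilon_i^2&\le16(\gamma m)^{-2}e^{-\lambda_0m}\,\EE\hat\epsilon_i+o(1),\\
\EE\hat\epsilon_i&\ge\gamma m^2e^{-2\lambda_0}/8-o(1).
\end{align*}
If $\lambda_0$ was chosen large enough, these contradict (\ref{final}). $\Box$

We now return to metastates. Let $\bP$ be the translation-invariant joint law of $(J,\Gamma,s)$, where $s$ is drawn from $\Gamma$, and let $\bE$ denote its expectation.

{\bf Proof of Theorem 1}: First consider $f=g(J)s_X$, where $|X|\ge2$ is even and $g$ is a Borel function of finitely many bonds with $|g|\le1$. Let $O_W$ be the average of the translates of $f$ over $\Lambda_W$. It converges $\bP$-a.s.\ to $\Av f$, by the ergodic theorem. For rational $r_1>r_2$, put
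\[
A_1=\{\liminf O_W\ge r_1\},\quad A_2=\{\limsup O_W\le r_2\}.
\]
These are tail events in $s$. They are translation covariant, and they are unaffected by local changes of $J$. Let $\chi$ be the indicator that $\Gamma(A_1)\Gamma(A_2)>0$. When $\chi=1$, put $\Gamma_i=\Gamma(\,\cdot\,|A_i)$ and $L=\ln[\Gamma(A_1)/\Gamma(A_2)]$. Otherwise put $L=0$.

The law of $(\chi,L)$ under $\kappa_J$ is a translation-invariant function of $J$. As $\nu$ is ergodic, this law is a.s.\ independent of $J$. The map $\Gamma\mapsto\Gamma^V$ preserves $\chi$, and when $\chi=1$ it sends $L$ to
\[
L'=L+\ln\Gamma_1(e^V)-\ln\Gamma_2(e^V).
\]
Suppose $\bP(\chi=1)>0$, and condition $\kappa_J$ on $\chi=1$. By local covariance, $L$ and $L'$ have the same law for almost every resampling of finitely many bonds. Their difference is bounded. Truncating both to $[-n,n]$ and letting $n\to\infty$ shows that $L'-L$ has mean zero, that is, $\Phi(V)=0$. By continuity, for almost every $J$ this holds for every allowed $V$. This contradicts Proposition 1.

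Thus $\chi=0$ a.s.\ for all rational $r_1>r_2$, and $\Av f$ is $\Gamma$-a.s.\ constant. The same is trivially true when $X$ is empty.

Now let $O$ be an invariant observable, which we may assume bounded. The function $\tilde O(J,s)=O(J,\Psi(J,s))$ is $\bP$-a.s.\ translation invariant. Suppose it agrees a.s.\ with a function that is even in $s$, as it does when the model is flip symmetric. Then it can be approximated in $L^1(\bP)$ by finite linear combinations $f$ of the functions just considered, because these form an algebra generating the flip-invariant Borel sets. By translation invariance,
\be
\bE|\Av f-\tilde O|\le\bE|f-\tilde O|. \label{approx}
\ee
So $\tilde O$ is also $\Gamma$-a.s.\ constant. Since $\Psi(J,s)$ has law $w_\Gamma$, this is the assertion.

It remains to show that, without flip symmetry, $\tilde O$ still agrees a.s.\ with an even function. Split the local field $\sum_{X\ni0}J_Xs_{X\setminus\{0\}}$ into $h^{\rm e}+h^{\rm o}$, according to the parity of $|X|$. Put
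\[
u=(s_0-\tanh h^{\rm e})\tanh h^{\rm o},
\]
which is bounded and odd in $s$. Let $I$ be the event that the upper limit of the averages of $u$ over $\Lambda_W$ is at most zero. It is translation invariant. It is also a tail event in $s$, because flipping $s_z$ changes the sum over $\Lambda_W$ by at most
\[
C+C\sum_{X\ni z}|J_X|\,|X\cap\Lambda_W|=o(W^d).
\]
Averaging first over $s_0$, we find
\begin{align*}
0&\ge\bE[1_I\Av u]=\bE[1_Iu]\\
&=\bE\big[1_I\{\tanh(h^{\rm e}+h^{\rm o})-\tanh h^{\rm e}\}\tanh h^{\rm o}\big].
\end{align*}
The last integrand is positive on $I$ unless $h^{\rm o}=0$. So $h^{\rm o}=0$ a.s.\ on $I$.

If $\bP(I)>0$, then $\bP(I|J)$ is a positive constant, and the law of $s$ given $J$ and $I$ is a Gibbs state. That state has full support, so the continuous function $h^{\rm o}(J,\cdot)$ vanishes identically. All odd bonds are then zero a.s., contrary to assumption.

Hence $\zeta={\rm sgn}\,\Av u$ equals $1$ a.s. As $\zeta$ is odd in $s$, the function $\tilde O(J,\zeta s)$ is even, and it agrees a.s.\ with $\tilde O$. (Set it to zero where $\Av u$ is zero or undefined.) $\Box$

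{\bf Proof of Theorem 2}: Take two metastates, and let $\Phi_J$ be (\ref{Phi}) with $\Gamma_i$ drawn from the $i$th. We first show that, for almost every $J$, it vanishes on all allowed changes. For a square $\Lambda$ of side $\ell$, put
\[
G_\Lambda(J)=-\Phi_J\Big(-\sum_{X\subset\Lambda}J_Xs_X\Big).
\]
By (\ref{dlr}), $|G_\Lambda|\le4\sigma_\Lambda$, and the moment condition gives $\bE\sigma_\Lambda\le C\ell$. If $J'$ is obtained by resampling bonds inside $\Lambda$, local covariance gives a.s.
\be
G_\Lambda(J')-G_\Lambda(J)=\Phi_J(V). \label{cocycle}
\ee
For a finite family $\cF$ of bonds inside $\Lambda$, let $N_\cF=G_\Lambda-\bE[G_\Lambda|J_{\cF^c}]$. By (\ref{cocycle}), $N_\cF$ is independent of $\Lambda$, is translation covariant, and has modulus at most $2\sum_{X\in\cF}(|J_X|+\bE|J_X|)$.

Let $u$ be a compactly supported Borel function of $J_\cF$, with $|u|\le1$ and $\bE u=0$. For large $\ell$, place $n$ disjoint translates $\cF_j$ of $\cF$ inside $\Lambda$, with $n/\ell^2$ bounded below. Let $u_j$ be the corresponding translates of $u$. For fixed $t>0$ put
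\[
\Pi_j=\prod_{i\le j}(1+tu_i/\sqrt n).
\]
These are positive for large $n$, have mean one, and obey $\bE\Pi_j^2\le e^{t^2}$. They are independent of $\sigma_\Lambda$, so $|\bE[G_\Lambda(\Pi_n-1)]|\le8\bE\sigma_\Lambda$. Telescoping gives
\be
\bE[G_\Lambda(\Pi_n-1)]=\frac t{\sqrt n}\sum_{j=1}^n\bE[u_jN_{\cF_j}\Pi_{j-1}].
\ee

Each summand tends to $\bE[uN_\cF]$, uniformly in $j$. To see this, approximate the bounded function $uN_\cF$ in $L^2$ by a bounded function of finitely many bonds. The error is controlled by the bound on $\bE\Pi_j^2$. The approximating function is independent of all but a bounded number of the factors of $\Pi_{j-1}$, and each of those tends uniformly to one.

It follows that $t|\bE[uN_\cF]|$ is bounded independently of $t$. So $\bE[uG_\Lambda]=\bE[uN_\cF]=0$ for all such $u$, and $\bE[G_\Lambda|J_\cF]$ is constant. For $\cF_0\subset\cF$ this gives $\bE[N_{\cF_0}|J_\cF]=0$. Letting $\cF$ increase to the set of all bonds shows that $N_{\cF_0}=0$. By (\ref{cocycle}) and continuity, $\Phi_J$ vanishes on all allowed changes.

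Now take $f=g(J)s_X$, $A_1$, and $A_2$ as in the previous proof. Suppose $\{\Gamma(A_1)=1\}$ has positive probability in one metastate, and $\{\Gamma(A_2)=1\}$ has positive probability in the same or another one. These events are invariant under translations and local changes, so conditioning on them yields two metastates. The vanishing of their $\Phi_J$ contradicts Proposition 1. Since $\Av f$ is $\Gamma$-a.s.\ constant, it therefore equals a single number, $\bE f$, common to all metastates.

Hence all bounded even functions of $(J,s)$ have the same mean in every metastate. By (\ref{approx}), $\tilde O$ is a.s.\ constant. The even function with which it agrees was defined without reference to the metastate, so the constant is the same for all of them. $\Box$

In summary, single-replica equivalence requires neither multispin interactions nor a continuum of bond values. Two values for each distant pair bond are enough, under (A) or (B), whatever the remaining short-range interactions are. In two dimensions the same mechanism fixes every macroscopic observable across all metastates. The proof uses long bonds to connect the measured spins to distant auxiliary ones, and so does not reach the nearest-neighbor EA model. In that model, the identity $\Phi=0$ derived in the proof of Theorem 1 still holds. What is missing there is the analog of Proposition 1.

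\begin{thebibliography}{99}
\bibitem{EA75} S.~F. Edwards and P.~W. Anderson, J. Phys. F {\bf 5}, 965 (1975).
\bibitem{MPV87} M. M\'ezard, G. Parisi, and M.~A. Virasoro, {\it Spin Glass Theory and Beyond} (World Scientific, Singapore, 1987).
\bibitem{FH88} D.~S. Fisher and D.~A. Huse, Phys. Rev. B {\bf 38}, 386 (1988).
\bibitem{AW90} M. Aizenman and J. Wehr, Commun. Math. Phys. {\bf 130}, 489 (1990).
\bibitem{NS96} C.~M. Newman and D.~L. Stein, Phys. Rev. Lett. {\bf 76}, 4821 (1996).
\bibitem{NRS22} C.~M. Newman, N. Read, and D.~L. Stein, {\it Metastates and replica symmetry breaking}, arXiv:2204.10345.
\bibitem{NRS23} C.~M. Newman, N. Read, and D.~L. Stein, Phys. Rev. Lett. {\bf 130}, 077102 (2023); arXiv:2207.10208.
\bibitem{NS09} C.~M. Newman and D.~L. Stein, in {\it New Trends in Mathematical Physics}, edited by V. Sidoravicius (Springer, New York, 2009), pp. 643--652.
\bibitem{ANS15} L.-P. Arguin, C.~M. Newman, and D.~L. Stein, Phys. Rev. Lett. {\bf 115}, 187202 (2015).
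\bibitem{NS24} C.~M. Newman and D.~L. Stein, {\it Free energy difference fluctuations in short-range spin glasses}, arXiv:2407.17506.
\bibitem{Pan10} D. Panchenko, Ann. Probab. {\bf 38}, 327 (2010).
\bibitem{Read24} N. Read, {\it Structural analysis of Gibbs states and metastates in short-range classical spin glasses}, arXiv:2406.13071.
\bibitem{DC16} G. De las Cuevas and T.~S. Cubitt, Science {\bf 351}, 1180 (2016).
\bibitem{Mattis76} D.~C. Mattis, Phys. Lett. A {\bf 56}, 421 (1976).
\bibitem{vEG83} A.~C.~D. van Enter and R.~B. Griffiths, Commun. Math. Phys. {\bf 90}, 319 (1983).
\bibitem{Georgii} H.-O. Georgii, {\it Gibbs Measures and Phase Transitions} (de Gruyter, Berlin, 1988), especially Chap.~7.
\bibitem{KAS83} G. Kotliar, P.~W. Anderson, and D.~L. Stein, Phys. Rev. B {\bf 27}, 602 (1983).
\bibitem{LPRR08} L. Leuzzi, G. Parisi, F. Ricci-Tersenghi, and J.~J. Ruiz-Lorenzo, Phys. Rev. Lett. {\bf 101}, 107203 (2008).
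\end{thebibliography}

\end{document}
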